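# The optimal error for almost geodesic cycles in random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Hoppen, Ofek, Prałat and Wormald proved that almost every pair of vertices of a random $d$-regular graph lies on a cycle that is geodesic up to an additive error $\log_{d-1}\log_{d-1}n+\omega(1)$. We find the limit law of the smallest possible error, and the asymptotics of its lower tail. In particular, two given vertices lie on a geodesic cycle with probability $\Theta(\log\log n/\log^2n)$, which answers their question in the negative. We also show that *every* pair lies on a cycle with error $(2+o(1))\log_{d-1}\log n$, and that the constant $2$ is optimal. Finally, we determine the limit law of the length of the longest geodesic cycle.

## 1. Introduction

Fix $d\ge3$, and let $G$ be a uniformly random simple $d$-regular graph on $n$ vertices, with law $\mathbb P^*$. Put
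$$b=d-1,\qquad \lambda=\log_b n .$$
The *defect* of a cycle $C$ is
$$\operatorname{def}(C)=\max_{z,z'\in C}\big(d_C(z,z')-d_G(z,z')\big).$$
A cycle is *geodesic* if its defect is $0$. For $u\ne v$ and $2\le r\le d$, let $D_r(u,v)$ be the least $e$ for which there are $r$ internally disjoint $u$–$v$ paths, any two of which form a cycle of defect at most $e$. It is $\infty$ if no such paths exist. Write $D=D_2$.

### Previous results

The main theorem of Benjamini, Hoppen, Ofek, Prałat and Wormald [1] says that, for fixed $u,v$ and any $\omega\to\infty$, asymptotically almost surely (a.a.s.) $|d_G(u,v)-\lambda|<\omega$ and
$$D_d(u,v)\le\log_b\lambda+\omega. \tag{1}$$
They asked whether almost all pairs lie on a geodesic cycle. They also asked whether there is a geodesic cycle of length asymptotic to $\lambda$.

The limit law of $d_G(u,v)$ is known [1, 5]. The results and ideas of [1] have been applied to hyperbolicity [4, 9], and geodesic cycles have been studied in the binomial random graph [6]. To my knowledge, (1) has remained the best bound for regular graphs, with no lower bound and no version for all pairs.

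### New results

For integers $m$, define
$$a_{2m}=\tfrac12b^{m-1},\qquad a_{2m+1}=\tfrac1d b^m .$$
Then $a_L=\Theta(b^{L/2})$ and $a_{L+1}\ge\frac43a_L$.

For $\alpha\in[0,1]$ and $\xi\in\mathbb R$, define a random graph $\Gamma(\alpha,\xi)$ as follows.

- For each label $(i,i',t)\in[d]^2\times\mathbb Z$, take an independent Poisson number of vertices, with mean $b^{t-\alpha-1}/d$.
- Vertices labelled $(i,i',t)$ and $(j,j',t')$ are *compatible* if $i\ne j$ and $i'\ne j'$. Join compatible vertices independently with probability $\exp(-2a_{t+t'}b^{\xi-\alpha})$.

Let $\Phi_r(\alpha,\xi)$ be the probability that $\Gamma(\alpha,\xi)$ contains an $r$-clique.

**Theorem 1 (limit law).** For $2\le r\le d$ and fixed $u\ne v$, uniformly in the integer $e$,
$$\mathbb P^*(D_r(u,v)\le e)=\Phi_r\big(\lambda-\lfloor\lambda\rfloor,\ \log_b\lambda-e\big)+o(1).$$
Uniformly in $\alpha$, $\Phi_r(\alpha,\xi)$ tends to $1$ as $\xi\to-\infty$ and to $0$ as $\xi\to+\infty$. In particular, $D_r(u,v)-\log_b\lambda$ is bounded in probability.

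This contains (1) and shows that it is best possible.

**Theorem 2 (lower tail).** Let $e=e(n)\ge0$ be an integer with $\xi=\log_b\lambda-e\to\infty$. Then
$$\mathbb P^*(D(u,v)\le e)\sim\frac{\xi}{n^2}\sum_{L\ge3}b^L\exp\Big(-\frac{La_L}{b^en}\Big)=\Theta(\xi b^{-2\xi}).$$
In particular, $u$ and $v$ lie on a common geodesic cycle with probability $\Theta(\log\log n/\log^2n)$.

**Theorem 3 (all pairs).** A.a.s.
$$\max_{u\ne v}D(u,v)=2\log_b\lambda+O(\log\log\lambda).$$
Moreover, a.a.s. every geodesic path is contained in a cycle of defect at most $2\log_b\lambda+O(\log\log\lambda)$.

**Theorem 4 (geodesic cycles).** Let
$$L^*=\max\{L:a_L\le n\ln b\}=2\lambda+O(1),\qquad m_L=\frac{b^L}{2L}\exp(-La_L/n).$$
For any $\omega\to\infty$, a.a.s. $G$ has geodesic cycles of every length in $[\omega,L^*-1]$, and none longer than $L^*$. It has one of length $L^*$ with probability $1-\exp(-m_{L^*})+o(1)$.

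Thus the first question of [1] has a negative answer and the second a positive one.

We use three published facts.

- **(E1)** [2] A uniform pairing with bounded degrees $d_i$ and $\sum d_i\to\infty$ is simple with probability $\exp(-\gamma-\gamma^2)+o(1)$, where $\gamma=\sum d_i(d_i-1)/(2\sum d_i)$.
- **(E2)** [3] A.a.s. $\operatorname{diam}G\le\lambda+\log_b\lambda+O(1)$.
- **(E3)** [8, Lemma 2.1] A.a.s. every ball of radius $\lfloor\lambda/5\rfloor$ spans at most one cycle.

## 2. Patterns and ears

We work in the pairing model, with law $\mathbb P$. Each vertex has $d$ points, and the $dn$ points are matched uniformly. We identify $\mathbb P^*$ with $\mathbb P(\cdot\mid\text{simple})$. By (E1), $\mathbb P^*(\cdot)=O(\mathbb P(\cdot))$.

A *pattern* $H$ is a set of vertices with a partial matching of their points. Paths, cycles and trees are regarded as patterns. All patterns below have at most $\lambda^3$ vertices. The *weight* of $H$ is $w(H)=(dn)^{-|E(H)|}$, so that
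$$\mathbb P(H\subset G)=(1+O(\lambda^6/n))\,w(H).$$

The *roots* of $H$ are the unmatched points of its vertices. The distance to a root means the distance to its vertex. An *ear* of $H$ is a path that starts and ends with distinct roots $x,y$ and has no interior vertex in $H$. We allow $x,y$ to lie in the same vertex. Every path between vertices of $H$ decomposes into edges of $H$ and ears.

An ear of length $\ell$ from $x$ to $y$ has *type* $(\{x,y\},\ell)$. The *mass* of this type is $b^{\ell-1}/(dn)$, and masses of sets of types are obtained by summing. There are $(n-|V(H)|)_{\ell-1}(db)^{\ell-1}$ possible ears of this type. Their total weight is therefore at most the mass, and is asymptotic to it when $\ell=O(\lambda)$. We say that $G$ *avoids* a set of types if it has no ear of any of those types.

Call a type *short* if $\ell\le0.9\lambda$. Let $\mathcal T_H(z,z';r)$ be the set of types with
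$$d_H(z,x)+\ell+d_H(y,z')\le r$$
for some ordering of $x,y$. Put
$$\nu(r)=\frac{d\,b^r}{(b-1)n}.$$

**Lemma 5.** Let $z,z'\in V(H)$ and $r\le2\lambda$.

(a) The short types have mass at most $n^{-0.1+o(1)}$. If $G$ avoids them, every $z$–$z'$ path of length at most $1.8\lambda$ contains at most one ear.

(b) $\mathcal T_H(z,z';r)$ has mass at most $\nu(r)$.

(c) The patterns $H\cup R$, where $R\not\subset H$ is a $z$–$z'$ path of length at most $r$, have total weight $O(b^r/n)\,w(H)$.

*Proof.* Part (a) is immediate.

A non-backtracking random walk from $z$ first leaves $H$ through the root $x$ with probability at least $d^{-1}b^{-d_H(z,x)}$. Hence $\sum_xb^{-d_H(z,x)}\le d$. Together with $\sum_{1\le\ell\le m}b^{\ell-1}\le b^m/(b-1)$, this gives (b).

In (c), paths with one ear are covered by (b). Paths with $j\ge2$ ears contribute at most $b^r(\lambda^{O(1)}/n)^jw(H)$, and we sum over $j$. ∎

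## 3. The avoidance lemma

The next estimate has small *relative* error even when the probability is polynomially small or smaller. It refines the breadth-first exposure used in [1, 3]. Estimates of a similar form for random matchings, under different hypotheses, appear in [7].

**Lemma 6.** Let $\mathcal F$ be a set of types for $H$, of mass $\mu$. Suppose that, for each root, the types in $\mathcal F$ involving it have mass at most $\frac1{10}\ln n$. Then, uniformly,
$$\mathbb P(H\subset G,\ G\text{ avoids }\mathcal F)=(1+O(n^{-1/20}))\,w(H)\exp(-\mu).$$
If $H$ is simple, the same holds for $\mathbb P^*$ with relative error $o(1)$.

*Proof.* For large $n$, the hypothesis implies that $\mu\le\lambda^5$ and that all lengths in $\mathcal F$ are at most $1.01\lambda$. Condition on $H\subset G$. Let $\rho\le d\lambda^3$ be the number of roots, and put $h=\lceil0.51\lambda\rceil$.

**Exploration.** Initially the vertices of $H$ are discovered, with depth $0$. An unmatched point of a discovered vertex is *open*, and has the depth of that vertex. In round $i=0,\dots,h$, we repeatedly take the least open point $p$ of depth $i$ and reveal its partner $q$.

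If the vertex of $q$ is new, it receives depth $i+1$, and its other $b$ points become the *children* of $p$. Otherwise $q$ was open, of depth $i$ or $i+1$, and the step is a *collision*.

Each point of depth $i$ that is ever open has an *address* in $\{\text{roots}\}\times[b]^i$, recording its ancestry. Round $i$ has at most $\rho b^i$ steps, and at most $\rho b^{i+1}$ points are open at any time during it.

A collision between descendants of distinct roots creates an ear of length $\operatorname{depth}(p)+\operatorname{depth}(q)+1$. Call a potential partner *forbidden* if the ear it would create in this way has type in $\mathcal F$. At step $t$, let $f_t$ be the number of forbidden partners and $M_t$ the number of all possible partners. Then $f_t=O(n^{0.52})$ and $M_t=dn-O(n^{0.52})$.

Let $\mathbb Q$ be the law obtained by always choosing a uniform non-forbidden partner, and completing the pairing uniformly after round $h$. Let $A$ be the event that $G$ avoids $\mathcal F$. On $A$ no forbidden partner is chosen. So, for every event $B\subset A$,
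$$\mathbb P(B\mid H\subset G)=\mathbb E_{\mathbb Q}[\Pi\,\mathbf 1_B],\qquad \Pi=\prod_t(1-f_t/M_t). \tag{2}$$
Under $\mathbb Q$, each step chooses any given partner with conditional probability at most $1/n$.

**Estimating $\Pi$.** Let $Y$ be the sum over all collisions of $b^{-i}$, where $i$ is the round of the collision. Put $\theta=\frac15\ln n$. We claim that
$$\mu-\theta Y\le\frac1{dn}\sum_tf_t\le\mu. \tag{3}$$

Fix a type $(\{x,y\},\ell)\in\mathcal F$, with $\ell\in\{2i+1,2i+2\}$. Consider the $b^{2i}$ pairs of depth-$i$ addresses, one under $x$ and one under $y$.

- If $\ell=2i+1$, such a pair contributes at most one forbidden partner for this type, when its first point is processed.
- If $\ell=2i+2$, it contributes at most $b$, namely the children of the first point when the second is processed.

Every forbidden partner arises in this way, which gives the upper bound.

For the lower bound, let a collision in round $j$ *mark* two depth-$j$ addresses: that of $p$, and that of $q$ or of its parent. Suppose that neither an address of depth $i\le h$ nor any of its ancestors is ever marked. By induction, it belongs to a point that discovers a new vertex, and the children of that point remain open until round $i$ ends. A pair of such addresses makes its full contribution above.

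A mark at depth $j$ affects a fraction $b^{-j}$ of the addresses under its root at each depth $i\ge j$. It therefore costs mass at most $b^{-j}\frac1{10}\ln n$. This proves (3).

It follows from (3) that
$$1-O(n^{-0.4})\le\Pi\exp(\mu)\le\exp(\theta Y).$$
A step in round $i$ is a collision with conditional probability at most $\rho b^{i+1}/n$. By convexity, $\exp(\theta b^{-i})-1\le b^{-i}n^{1/5}$. Therefore
$$\mathbb E_{\mathbb Q}\exp(\theta Y)\le\exp\Big(\sum_{i\le h}\rho b^i\cdot\frac{\rho b^{i+1}}n\cdot b^{-i}n^{1/5}\Big)=1+O(n^{-1/4}).$$
Thus $\mathbb E_{\mathbb Q}|\Pi\exp(\mu)-1|=O(n^{-1/4})$, and (2) becomes
$$\mathbb P(B\mid H\subset G)=\exp(-\mu)\big(\mathbb Q(B)+O(n^{-1/4})\big). \tag{4}$$

**Estimating $\mathbb Q(A)$.** Every ear of length at most $1.01\lambda$ is fully revealed and contains a collision edge. If it contains exactly one, it is the ear created by that collision, so under $\mathbb Q$ its type is not in $\mathcal F$. If it contains at least two, then one of the following occurs:

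1. There is a collision in a round $i\le0.45\lambda$.
2. Two collisions involve addresses at distance at most $0.11\lambda+2$ in the forest of addresses.

Indeed, if the first fails, the parts of the ear before its first collision edge and after its last each have length greater than $0.45\lambda$.

The first event has probability at most $n^{-0.1+o(1)}$. For the second, the expected number of collisions is at most $n^{0.02+o(1)}$. Each collision has $O(n^{0.11})$ nearby addresses. A given address is involved in a later collision with conditional probability at most $n^{-0.49+o(1)}$. So the second event has probability at most $n^{-0.36+o(1)}$.

Hence $\mathbb Q(A)=1-O(n^{-1/20})$, and (4) proves the first assertion.

**Simplicity.** Let $H$ be simple. Under $\mathbb Q$, each step creates a loop or repeated edge with probability $O(1/n)$, so a.a.s. none does. After round $h$, every revealed edge has an endpoint with no unmatched points. So $G$ is then simple exactly when the remaining pairing is simple.

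In that pairing, all but $o(n)$ vertices have degree $d$. By (E1), $\mathbb Q(\text{simple})=\mathbb P(\text{simple})+o(1)$. Now apply (4) with $B=A\cap\{\text{simple}\}$. ∎

## 4. The defect of one cycle

Fix an integer $K$ with $b^{K-3}\ge4d\ln b$. For a cycle $C$, let $\mathcal F_e(C)$ be the set of types with $\ell<d_C(x,y)-e$.

**Lemma 7.** Let $e$ be an integer with $0\le e\le2\log_b\lambda$.

(a) Let $C$ have length $L$, where $3\le L\le2(\lambda+e+K)$. Then $\mathcal F_e(C)$ has mass $La_L/(b^en)+O(L^2/n)$, with mass $O(1)$ at each root, and
$$\mathbb P(C\subset G,\ \operatorname{def}(C)\le e)=(1+O(n^{-1/20}))\,w(C)\exp\Big(-\frac{La_L}{b^en}\Big).$$
The same holds for $\mathbb P^*$ with relative error $o(1)$.

(b) With probability $1-O(1/n)$, no cycle longer than $2(\lambda+e+K)$ has defect at most $e$.

*Proof.* (a) Each vertex of $C$ has $b-1$ roots, so the mass is
$$\frac{(b-1)b^{-e-1}}{dn}\sum_{\{z,z'\}\subset V(C)}b^{d_C(z,z')}+O(L^2/n).$$
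Up to $O(L)$, the sum is $Ldb^m/(2(b-1))$ if $L=2m$, and $Lb^{m+1}/(b-1)$ if $L=2m+1$. This gives the stated mass, which by symmetry is spread equally over the roots.

Avoiding $\mathcal F_e(C)$ is necessary for $\operatorname{def}(C)\le e$. It is sufficient if $G$ also avoids the short types. Indeed, a geodesic between vertices of $C$ then has at most one ear, and replacing that ear by an arc adds at most $e$ to the length. Apply Lemma 6 to both sets of types.

(b) Put $j=\lfloor\lambda\rfloor+e+K$. Such a cycle contains a path $z_1\dots z_{2j}$ that has no ear of length $j-e-1$ from $z_i$ to $z_{i+j}$, for any $i\le j$. These types have mass at least $jb^{K-3}/d\ge4j\ln b$, with $O(1)$ at each root. The possible paths have total weight $O(nb^{2j})$. Lemma 6 bounds the probability by $O(nb^{-2j})=O(1/n)$. ∎

Fix $u\ne v$. The cycles through $u,v$ with arcs of lengths $k<L-k$, where $L=O(\lambda)$, have total weight
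$$(1+o(1))\frac{(db)^2b^{L-2}}{(dn)^2}\sim\frac{b^L}{n^2}.$$
So, in the range of Lemma 7(a), the $\mathbb P^*$-expected number of them with defect at most $e$ is asymptotic to
$$\beta_L=\frac{b^L}{n^2}\exp\Big(-\frac{La_L}{b^en}\Big).$$
For $k=L/2$ it is half of this. Writing $\xi=\log_b\lambda-e$ and $L=2\lambda-2\xi+j$, with $j$ real, we have
$$\beta_L=b^{-2\xi}\,b^j\exp\big(-\Theta(L/\lambda)\,b^{j/2}\big). \tag{5}$$
Also, by symmetry and the bound on the size of a ball,
$$\mathbb P^*(d_G(u,v)\le r)=O(b^r/n). \tag{6}$$

## 5. Proof of Theorem 2

Let $S=\sum_{L\ge3}\beta_L$. By (5), both $S$ and $\sum_L(1+|j|)\beta_L$ are $\Theta(b^{-2\xi})$.

**Upper bound.** By (6), the event $d_G(u,v)\le\lambda-2\xi$ has probability $O(S)$. Outside this event, the shorter arc of an $L$-cycle through $u,v$ has length in $(\lambda-2\xi,L/2]$. This interval contains at most $\xi+|j|/2+1$ integers. By Lemma 7,
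$$\mathbb P^*(D(u,v)\le e)\le O(S)+O(1/n)+(1+o(1))\sum_L(\xi+|j|/2+1)\beta_L=(1+o(1))\xi S.$$

**Lower bound.** Fix $M$, and put $r=\lambda-\sqrt\xi/2$. Consider the cycles $C$ through $u,v$ with $|j|\le M$ whose shorter arc has length in
$$[\lambda-2\xi+\sqrt\xi,\ \lambda-\xi-\sqrt\xi].$$
For large $n$, the two arcs have different lengths, both at most $r$.

Let $E_C$ be the event that $C\subset G$ and that $G$ avoids $\mathcal F_e(C)$, the short types and $\mathcal T_C(u,v;r)$. On $E_C$ we have $\operatorname{def}(C)\le e$, and the arcs of $C$ are the only $u$–$v$ paths of length at most $r$. So the events $E_C$ are disjoint.

The last two sets of types have mass $o(1)$ by Lemma 5. Lemma 6 now gives
$$\mathbb P^*(D(u,v)\le e)\ge(1-o(1))\,\xi\sum_{|j|\le M}\beta_L\ge(1-O(1/M)-o(1))\,\xi S.$$
Let $M\to\infty$. ∎

## 6. Proof of Theorem 1

Call $t$ the *height* of a vertex of $\Gamma$ with label $(i,i',t)$. Let $\Gamma_M$ be the subgraph induced by heights at most $M$. Its expected number of vertices is $\nu_M=db^{M-\alpha}/(b-1)$.

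**The limits of $\Phi_r$.** With probability $1-O(b^{-M})$, all heights exceed $-M$. The expected number of edges between vertices of height greater than $-M$ is
$$O\Big(\sum_{i>-2M}(i+2M)\,b^i\exp(-cb^{\xi+i/2})\Big)$$
for a constant $c>0$. This tends to $0$ as $\xi\to\infty$, and hence so does $\Phi_r$.

With probability tending to $1$ as $M\to\infty$, there are vertices labelled $(i,i,t_i)$ with $t_i\le M$ for all $i\in[d]$. For fixed $M$, they form a clique with probability tending to $1$ as $\xi\to-\infty$. Both limits are uniform in $\alpha$.

By monotonicity in $e$, it remains to prove the formula when $\xi=\log_b\lambda-e$ is bounded. Put $\Lambda=\lfloor\lambda\rfloor$ and $\alpha=\lambda-\Lambda$.

**Truncation.** Suppose that $d_G(u,v)>\Lambda-M/2$. A cycle through $u,v$ with an arc longer than $\Lambda+M$ then has length $2\Lambda+i$ with $i\ge M/2$, and its shorter arc has $O(i)$ possible lengths. By (5), (6) and Lemma 7, the probability that some cycle through $u,v$ has such a long arc and defect at most $e$ is
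$$O(b^{-M/2})+O\Big(\sum_{i\ge M/2}i\,b^i\exp(-c'b^{i/2})\Big)+o(1),$$
where $c'>0$. The same bound holds for the probability that $\Gamma$ has an edge outside $\Gamma_M$. Its first two terms vanish as $M\to\infty$.

Define a labelled graph $\Gamma^G_M$ whose vertices are the $u$–$v$ paths of length at most $\Lambda+M$. A path has label $(i,i',t)$ if it uses point $i$ of $u$ and point $i'$ of $v$, and has length $\Lambda+t$. Two paths are adjacent if they form a cycle of defect at most $e$. It suffices to show, for fixed $M$, that the total variation distance between $\Gamma_M^G$ and $\Gamma_M$ tends to $0$.

List the vertices of each graph in uniformly random order. Fix an outcome, consisting of labels $\tau_1,\dots,\tau_q$ and a set $E$ of compatible pairs. Its probability for $\Gamma_M$ is
$$\frac{\exp(-\nu_M)}{q!}\prod_{k=1}^q\pi(\tau_k)\prod_{kl\in E}p_{kl}\prod_{kl\notin E}(1-p_{kl}), \tag{7}$$
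where $\pi$ denotes the Poisson means and $p_{kl}$ the edge probabilities. For any $\varepsilon>0$, a fixed finite set of outcomes carries probability at least $1-\varepsilon$, uniformly in $\alpha,\xi$. So it is enough to show that (7), less $o(1)$, is a *lower bound* for the corresponding probability for $\Gamma_M^G$.

**Planting the paths.** Put $g=\lfloor\frac14\log_b\lambda\rfloor$. Let $H_0$ consist of two disjoint complete $d$-regular trees of depth $g$, centred at $u$ and $v$. Exploring to this depth a.a.s. produces no collision, so the choices of $H_0$ have total weight $1-o(1)$.

A *link* with label $(i,i',t)$ is an ear of $H_0$ of length $\Lambda+t-2g$, from branch $i$ at $u$ to branch $i'$ at $v$. Each branch has $b^g$ roots, so these types have mass $b^{t-\alpha-1}/d=\pi(i,i',t)$.

Let $H$ be $H_0$ together with an ordered list of $q$ vertex-disjoint links with labels $\tau_1,\dots,\tau_q$. Since $g\to\infty$, these choices have total weight $(1+o(1))\prod_k\pi(\tau_k)$. Let $P_k$ be the $u$–$v$ path that uses only link $k$. Incompatible paths share an edge, while compatible paths $P_k,P_l$ form a cycle $C_{kl}$.

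Call two vertices of $C_{kl}$ *crossing* if they are interior vertices of different links. There are $O(g)$ vertices of $C_{kl}$ in $H_0$, and each link has length at most $\lambda+M$. Summing geometric series gives
$$\sum_{z,z'\text{ not crossing}}b^{d_{C_{kl}}(z,z')-e}/n=O(gb^{-e})=o(1). \tag{8}$$

Let $\mathcal F_0$ consist of the following types for $H$:

- the short types;
- $\mathcal T_H(u,v;\Lambda+M)$;
- $\mathcal T_H(z,z';d_{C_{kl}}(z,z')-e-1)$, for all compatible $k,l$ and all non-crossing $z,z'\in C_{kl}$.

By Lemma 5 and (8), its mass is at most $\nu(\Lambda+M)+o(1)=\nu_M+o(1)$.

Let $\mathcal F_{kl}$ consist of the types in $\mathcal F_e(C_{kl})\setminus\mathcal F_0$ with crossing ends. The sets $\mathcal F_{kl}$ are pairwise disjoint. The types in $\mathcal T_H(u,v;\Lambda+M)$ with an end inside a link have mass $O(b^{-g})=o(1)$. Hence, by Lemma 7(a) and (8), the mass of $\mathcal F_{kl}$ is
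$$\frac{La_L}{b^en}+o(1)=2a_{t_k+t_l}b^{\xi-\alpha}+o(1)=-\ln p_{kl}+o(1),$$
where $t_k,t_l$ are the heights and $L=2\Lambda+t_k+t_l$.

Suppose that $H\subset G$ and that $G$ avoids $\mathcal F_0$. By Lemma 5(a), the vertices of $\Gamma_M^G$ are exactly $P_1,\dots,P_q$. We claim that $\operatorname{def}(C_{kl})\le e$ if and only if $G$ avoids $\mathcal F_{kl}$.

Necessity is clear. Conversely, suppose a path $R$ between $z,z'\in C_{kl}$ has length less than $d_{C_{kl}}(z,z')-e$. By trimming it, we may assume that its first and last edges are not in $C_{kl}$. Since $e-2g\to\infty$, it is shorter than every link, so it cannot lie in $H$. It therefore contains exactly one ear of $H$. Since $G$ avoids $\mathcal F_0$, the ends $z,z'$ are crossing. Then the first and last edges of $R$ lie outside $H$, so $R$ is itself an ear, with type in $\mathcal F_{kl}$. This proves the claim.

By Lemma 6 and inclusion–exclusion over the finitely many sets $\mathcal F_{kl}$, the $\mathbb P^*$-probability that $H\subset G$, that $G$ avoids $\mathcal F_0$, and that the edge set is $E$, is at least
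$$w(H)\Big(\exp(-\nu_M)\prod_{kl\in E}p_{kl}\prod_{kl\notin E}(1-p_{kl})-o(1)\Big).$$
The random ordering agrees with the ordering of the links with probability $1/q!$. The resulting events are disjoint for different choices of $H_0$ and the ordered links. Summing gives (7), less $o(1)$. ∎

## 7. Proof of Theorem 3

Put $\sigma=\ln\lambda$. For a path or cycle, $|\cdot|$ denotes its length.

### Lower bound

Let
$$r=\lfloor\lambda+\log_b(\lambda/\sigma)\rfloor,\qquad e=\lfloor\log_b(\lambda^2/\sigma^3)\rfloor,\qquad \nu=\nu(r)=\Theta(\lambda/\sigma).$$
Call a pair of vertices *far* if its distance exceeds $r$.

Apply Lemma 6 to patterns consisting of two or four isolated vertices. A given pair is far with probability $(1+o(1))\exp(-\nu)$. Two disjoint pairs are both far with probability at most $(1+o(1))\exp(-2\nu)$. There are only $O(n^3)$ intersecting pairs of pairs, and $\exp(-\nu)=n^{-o(1)}$. By Chebyshev's inequality, a.a.s. there are at least $\frac14n^2\exp(-\nu)$ far pairs.

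Suppose a far pair $u,v$ lies on a cycle $C$ of defect at most $e$. Both arcs are longer than $r$. By Lemma 7(b), we may assume that $|C|\le2(\lambda+e+K)$. For given $u,v$, such cycles have total weight $\lambda^{O(1)}$. The graph must avoid two disjoint sets of types for $C$.

1. The types with $d_C(u,x)\le\lambda/10$, $d_C(y,v)\le\lambda/10$ and $d_C(u,x)+\ell+d_C(y,v)\le r$. Over these roots, $\sum_xb^{-d_C(u,x)}=d-O(n^{-0.1})$, and likewise at $v$. So their mass is $\nu-o(1)$.
2. The types with $d_C(x,y)=r$ and $\ell=r-e-1$ in which $x$ is at $C$-distance more than $\lambda/10$ from both $u$ and $v$. Their mass is $\Theta(\lambda b^{r-e}/n)=\Theta(\sigma^2)$.

The total mass is $o(\ln n)$, so Lemma 6 applies. The expected number of far pairs lying on such a cycle is at most
$$n^2\lambda^{O(1)}\exp(-\nu-\Omega(\sigma^2))=o(n^2\exp(-\nu)).$$
By Markov's inequality, a.a.s. some far pair has $D(u,v)>e$.

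### Upper bound

Now put
$$s=\lceil\log_b(\lambda\sigma^2)\rceil,\quad N=b^s,\quad e=2s+\lceil\log_b\sigma\rceil,\quad m=\lceil\lambda\rceil-s,\quad J=\lceil\lambda\rceil.$$
Thus $N=\Theta(\lambda\sigma^2)$ and $e=2\log_b\lambda+5\log_b\sigma+O(1)$.

We try repeatedly to close a given geodesic into a cycle, recording a shortcut each time we fail. We then show that a.a.s. $G$ contains no complete record of failure.

**Step 1: few short paths.** A.a.s. the following holds:
$$\text{any two vertices are joined by at most 16 paths of length at most }0.6\lambda. \tag{9}$$
To see this, start with the two vertices and add these paths one at a time. Each path not already present adds at least one ear. If six or more ears are added in all, then at most six of the paths already add $j\ge6$ ears, of total length at most $3.6\lambda$. Such patterns have total weight at most
$$n^2b^{3.6\lambda}\sum_{j\ge6}(\lambda^{O(1)}/n)^j=o(1).$$
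Otherwise the cycle space of the union has dimension at most $4$, which gives (9).

In Steps 2–4, assume that $G$ is simple and satisfies (9), (E2) and (E3).

**Step 2: frames.** A *frame* is a tree $F$ consisting of a path $Q$ of length $k\le\lambda+s$, with ends $u',v'$, and complete $b$-ary trees $T,T'$ of depth $s$ hanging from $u',v'$.

We claim that every geodesic $P_0$, with ends $u\ne v$, lies in the path $Q$ of a frame such that
$$d_G(u',v')\ge k-12,\qquad T\text{ and }T'\text{ are isometric in }G. \tag{10}$$

Take the union of $P_0$ and the subgraphs induced by the balls of radius $3s+3$ about $u$ and $v$. Extend $P_0$ to a spanning tree of this union. Each ball contains at most one non-tree edge. Indeed, if the balls meet, (E3) applies to the whole union. If they do not, they are joined in the union only by a segment of $P_0$, and (E3) applies to each.

Consider the $b^3$ non-backtracking walks of length $3$ from $u$ that do not begin along $P_0$. Call one *blocked* if some non-backtracking continuation of it to length $3s+3$ uses the non-tree edge. There are at most two non-backtracking walks from $u$ in the ball that end with their first use of that edge, one for each direction. At most one of them has length $1$. So at most $b^2+b<b^3$ walks are blocked.

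Choose an unblocked walk, ending at $u'$, and do the same at $v$. Together with $P_0$, these walks form a path $Q$ with $d_G(u',v')\ge|Q|-12$. By (E2), $|Q|\le\lambda+s$. Disjoint complete $b$-ary trees of depth $3s$ hang from its ends. Let $T,T'$ be their top $s$ levels.

Suppose a path between vertices of $T$ uses an edge outside the deeper tree. It first leaves and last re-enters that tree at distinct vertices, one of which must have depth $3s$. Its length therefore exceeds $2s=\operatorname{diam}T$. The same holds for $T'$, proving (10).

**Step 3: recording failures.** Suppose that a frame $F\subset G$ satisfies (10), but that no cycle containing $Q$ has defect at most $e$. For leaves $x\in T$ and $y\in T'$, let $Q_{xy}$ be the $x$–$y$ path in $F$. It has length $k+2s$.

For a pattern $W\supset F$, call $(x,y)$ *useful* if $x$ and $y$ have degree one in $W$ and
$$d_W(x,y)\ge k+2s-e.$$
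A *useful ear* is an ear of $W$ of length $m$ joining a useful pair.

Start with $W_0=F$. If $j<J$ and $G$ contains a useful ear of $W_j$, choose one, $P$, with $x$ least possible. The cycle $C=Q_{xy}\cup P$ has length at most $2\lambda+2s+1$ and defect greater than $e$. Choose a geodesic $R$ of $G$ between some $z,z'\in C$ with $|R|<d_C(z,z')-e$. Set
$$W_{j+1}=W_j\cup P\cup R.$$

We have $R\not\subset W_j\cup P$. Suppose otherwise. Since $|R|<|C|/2-e<m$, the path $R$ does not traverse all of $P$. So it consists of pieces of $P$ and at most one subpath in $W_j$, whose ends lie on $Q_{xy}$. By usefulness and the triangle inequality, replacing that subpath by a segment of $Q_{xy}$ adds at most $e$ to its length. This contradicts the choice of $R$.

A useful ear of $W_{j+1}$ is also a useful ear of $W_j$, and $x$ no longer has degree one in $W_{j+1}$. So the chosen leaves $x$ strictly increase. The process ends either with $j=J$, or with a pattern $W_j$ that has no useful ear in $G$.

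**Step 4: each $W=W_j$ has at least $N^2/2$ useful pairs.** A geodesic contains at most $2s+1$ vertices of $T$, and likewise of $T'$. So only $O(Js)=o(N)$ leaves have degree greater than one in $W$.

Next, $W$ contains only $O(\lambda)$ paths from $u'$ to $v'$ of length at most $1.1\lambda$. By (9), at most $16$ of them have length at most $0.6\lambda$. Each longer one has $\Omega(\lambda)$ vertices that split it into two parts of length at most $0.6\lambda$. By (9), a vertex splits at most $16^2$ paths in this way. Since $W$ has $O(\lambda^2)$ vertices, the bound follows.

Suppose that $d_W(x,y)<k+2s-e$. On a shortest $x$–$y$ path in $W$, let $x'$ be the last vertex in $T$, and let $y'$ be the first later vertex in $T'$. Let $Z$ be the path that runs from $u'$ to $x'$ in $T$, then along the shortest path to $y'$, and then to $v'$ in $T'$.

Let $i$ be the depth of the last common ancestor of $x$ and $x'$, and define $i'$ similarly for $y$ and $y'$. By (10),
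$$d_W(x,y)=|Z|+2s-2(i+i').$$
Hence $|Z|\le k+4s\le1.1\lambda$. Also $|Z|\ge k-12$, so $i+i'>(e-12)/2\ge s$ for large $n$.

The path $Z$ determines $x'$ and $y'$. Given these, at most $(s+1)N$ pairs $(x,y)$ have $i+i'\ge s$. Thus only $O(\lambda sN)=o(N^2)$ pairs violate the distance condition, which completes Step 4.

**Step 5: the union bound.** A frame in $G$ is determined by its path $Q$, so there are always at most $n^{2+o(1)}$ of them. Hence all frames have total weight at most $n^3$.

Given $W_j$ and $x$, the possible ears $P$ have total weight $O(Nb^m/n)=O(1)$. Given $P$, Lemma 5(c) shows that adding $R$ contributes a total weight factor
$$O\Big(\sum_{z,z'\in C}b^{d_C(z,z')-e}/n\Big)=O(\lambda Nb^{-e})=O(\sigma^{-3}).$$
Since the leaves $x$ increase, the possible patterns $W_j$ grown from $F$ have total weight at most
$$w(F)\binom Nj\delta^j,\qquad\text{where }\delta=O(\sigma^{-3}).$$

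If $W_j$ has at least $N^2/2$ useful pairs, the types of its useful ears have mass at least $cN$, for a constant $c>0$. Their mass at each root is $O(1)$. By Step 4 and Lemma 6, the probability that $G$ satisfies our assumptions and contains a frame as in Step 3 is at most
$$2n^3\Big[\binom NJ\delta^J+\sum_{j<J}\binom Nj\delta^j\exp(-cN)\Big]\le2n^3\Big[(3N\delta/J)^J+\exp(\delta N-cN)\Big].$$
This is $o(1)$, because $N\delta/J=O(1/\sigma)$ and $N/\ln n\to\infty$. By Step 2, a.a.s. every geodesic lies in a cycle of defect at most $e$. ∎

## 8. Proof of Theorem 4

Let $X_L$ count the geodesic $L$-cycles. For $3\le L\le2(\lambda+K)$, the $L$-cycles have total weight $(1+O(L^2/n))b^L/(2L)$. So Lemma 7(a) gives
$$\mathbb EX_L=(1+O(n^{-1/20}))m_L.$$
Our choice of $K$ ensures that $L^*<2(\lambda+K)$. For $L>L^*$ we have $m_L\le1/(2L)$, and only $O(1)$ such $L$ are at most $2(\lambda+K)$. With Lemma 7(b), this shows that a.a.s. no geodesic cycle is longer than $L^*$.

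Now let $3\le L\le L^*$, and fix $q\ge1$. Let $\mu_L$ be the mass of $\mathcal F_0(C)$ for an $L$-cycle $C$. Then $\mu_L/L\le\ln b+O(L/n)$.

**Disjoint cycles.** The proof of Lemma 7(a) applies equally to a union of $q$ disjoint cycles. So the expected number of ordered $q$-tuples of disjoint geodesic $L$-cycles is
$$(1+O(n^{-1/20}))m_L^q. \tag{11}$$
Under $\mathbb P^*$ it is $(1+o(1))m_L^q$.

**Overlapping cycles.** We claim that the expected number of such $q$-tuples, together with a further geodesic $L$-cycle $C'$ meeting their union $U$, is
$$O(L^4/n)\,m_L^{q+1}. \tag{12}$$

The cycle $C'$ consists of $j\ge1$ ears of $U$, alternating with $j$ paths in $U$, which may be single vertices. Suppose these paths have $s$ edges in all, and hence $s+j$ vertices. There are $(O(L^3))^j$ choices for the ear types and the connecting paths. For each choice, the ears have total weight at most $b^{L-s}/n^j$.

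For the pattern $U\cup C'$, the graph must avoid every type that lies in $\mathcal F_0(C)$ for one of the $q+1$ cycles $C$ and whose roots are still unmatched. Only $O(j)$ roots have been lost, each carrying mass $O(1)$.

A type counted for two cycles lies in $\mathcal F_0(C')$ and has both ends among the $s+j$ shared vertices. Each vertex of $C'$ is incident with mass $2\mu_L/L$. So the doubly counted mass is at most
$$(s+j)\mu_L/L\le s\ln b+O(j).$$
By Lemma 6, given $U\cup C'\subset G$, all $q+1$ cycles are geodesic with probability at most
$$b^s\exp\big(-(q+1)\mu_L+O(j)\big).$$
The factor $b^s$ cancels the factor $b^{-s}$ in the weight. Summing over $j$ and $U$ proves (12).

**Conclusion.** By (11), (12) and Chebyshev's inequality,
$$\mathbb P(X_L=0)=O(1/m_L+n^{-1/20}). \tag{13}$$
For $L<L^*$ we have $a_L\le\frac34n\ln b$, so $m_L\ge b^{L/4}/(2L)$. The sum of (13) over $\omega\le L<L^*$ is therefore $o(1)$.

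For $L=L^*$, pass to a subsequence on which $m_L\to m\in[0,\infty]$. If $m=\infty$, use (13). Otherwise, let $X'$ count the geodesic $L$-cycles that meet no other geodesic $L$-cycle. By (12), a.a.s. $X'=X_L$. By (11) and (12), the $q$th factorial moment of $X'$ under $\mathbb P^*$ tends to $m^q$ for every $q$. So $X_L$ is asymptotically Poisson with mean $m$, and
$$\mathbb P^*(X_{L^*}>0)=1-\exp(-m_{L^*})+o(1).\qquad∎$$
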